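\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal weights and sharp remainders in the high-order asymptotics\\ of the one-dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation on the line with a gauge-invariant polynomial nonlinearity, and an initial profile with weight $\langle x\rangle^s$ in $L^2$. For solutions of any size, we prove that modified scattering at leading order, without any rate, implies an expansion of order $N$ as soon as $s>2N+\frac12$. For $s<2N+\frac52$ the remainder is $o(t^{-s/2-1/4})$ uniformly in space, exactly as for the free equation. The threshold and the rate are optimal. In $L^2$, the decay of the remainder is equivalent to the localization of the datum. The results apply to an open set of data, which contains large data and all small data, of finite or infinite energy.
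\end{abstract}

\section{Introduction}

We study the behavior for large times of the solutions of
\begin{equation}\label{NLS}
i\partial_tu+\tfrac12\partial_x^2u=\sum_{n=1}^d\lambda_n|u|^{2n}u,\qquad u(1)=e^{i\partial_x^2/2}f_1,\qquad x\in\R,
\end{equation}
where $\lambda=(\lambda_1,\dots,\lambda_d)\in\R^d$. Jendrej and Salvi \cite{JS} proved that if $\|u(1)\|_{H^1}+\|\langle x\rangle^{2N+1}f_1\|_{L^2}$ is small, then $u$ has an expansion of order $N$, with a uniform remainder $O(t^{-N-1/2-\delta})$ for some $\delta>0$. We determine the weight that such an expansion requires and the exact size of its remainder.

\begin{nota}
We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, and $\|\phi\|_{H^{0,s}}=\|\langle x\rangle^s\phi\|_2$. Throughout,
\[
2\le q\le\infty,\qquad \kappa=\tfrac12-\tfrac1q .
\]
We fix $\sigma\in(\frac12,1)$, as close to $\frac12$ as we wish. Solutions are taken in the class where the profile $f(t)=e^{-it\partial_x^2/2}u(t)$ is continuous with values in $H^{0,\sigma}$. Given an integer $N\ge0$ and measurable \emph{coefficients} $u_{p,j}:\R\to\mathbb C$, the remainder $u^N_\err$ is defined by
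\begin{equation}\label{exp}
u(t,x)=\frac{e^{\frac{ix^2}{2t}-i\lambda_1|u_{0,0}(\frac xt)|^2\ln t}}{(it)^{1/2}}\sum_{p=0}^N\sum_{j=0}^{2p}\frac{(\ln t)^j}{t^p}\,u_{p,j}\Big(\frac xt\Big)+u^N_\err(t,x).
\end{equation}
We say that $u$ \emph{scatters} if it is defined on $[1,\infty)$ and $\|u^0_\err(t)\|_\infty=o(t^{-1/2})$ for some $u_{0,0}=w\in L^\infty$. Then $w$ is unique and $\|u(t)\|_\infty\lesssim t^{-1/2}$.
\end{nota}

Formula \eqref{exp} is the expansion of \cite{JS}, with the time-independent phase absorbed into the coefficients. Scattering is clearly necessary for a uniform expansion with bounded coefficients. Apart from the weight, it is the only hypothesis that we need.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Suppose that $u$ scatters and that $f_1\in H^{0,s}$, with $s>\frac12$ and $2N<s-\kappa<2N+2$. Then there are coefficients $u_{p,j}\in W^{2(N-p),q}$ such that
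\begin{equation}\label{rate}
\|u^N_\err(t)\|_q=o\big(t^{-(s+\kappa)/2}\big).
\end{equation}
They are differential polynomials in $w$ and $\bar w$ that depend only on $p,j,\lambda$. In particular,
\[
\|u^N_\err(t)\|_\infty=o\big(t^{-\frac s2-\frac14}\big)\qquad\text{if }\ 2N+\tfrac12<s<2N+\tfrac52 .
\]
\item[(ii)] The set of $(f_1,\lambda)$ for which $u$ scatters is open in $H^{0,\sigma}\times\R^d$. It contains all pairs such that
\begin{enumerate}
\item[(a)] $\|f_1\|_{H^{0,\sigma}}<\eps_0(\sigma,\lambda)$, or
\item[(b)] $f_1\in H^1\cap H^{0,1}$ is arbitrary, $\lambda_1>0$ and $|\lambda_2|+\dots+|\lambda_d|<\eps_1(f_1,\lambda_1,d)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In $L^2$ the estimate has a converse, valid for each individual solution.

\begin{theorem}\label{conv}
Suppose that $u$ scatters, $s>\frac12$ and $2N<s<2N+2$. Then
\begin{align*}
f_1\in H^{0,s}&\iff \int_1^\infty t^s\|u^N_\err(t)\|_2^2\,\frac{dt}t<\infty\ \text{ for some coefficients},\\
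\|f_1\|_{L^2(|x|>k)}=O(k^{-s})&\iff \|u^N_\err(t)\|_2=O(t^{-s/2})\ \text{ for some coefficients}.
\end{align*}
\end{theorem}

Finally, \eqref{rate} cannot be improved for any $q$, even for small data of finite energy.

\begin{theorem}\label{opt}
Let $\lambda\in\R^d$, $s>\frac12$, and let $\rho(t)>0$ tend to $0$ as $t\to\infty$. There are data $f_1$, arbitrarily small in $H^1\cap H^{0,s}$, such that for all $N$, all $q$ and all choices of coefficients,
\[
\limsup_{t\to\infty}\ \rho(t)^{-1}\,t^{(s+\kappa)/2}\|u^N_\err(t)\|_q=\infty .
\]
\end{theorem}

Thus the conclusion of \cite{JS} holds for all small data in $H^1\cap H^{0,s}$ \emph{if and only if} $s>2N+\frac12$. For the weight $s=2N+1$ used there, the best exponent is $\delta=\frac14$, and it is attained. The $H^1$ assumption can be dropped. In case (a), only one low norm has to be small, with a threshold independent of $N$. So a small rapidly decaying datum has an expansion of every order.

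Modified scattering for small data is due to Hayashi and Naumkin \cite{HN,HN2}. Other proofs were given by Lindblad and Soffer \cite{LS}, Kato and Pusateri \cite{KP}, and Ifrim and Tataru \cite{IT}. Terms beyond the first were studied by Kita and Wada \cite{KW}, and the expansion of arbitrary order for \eqref{NLS} is the result of \cite{JS}.

For the defocusing cubic equation, which is integrable, Deift and Zhou obtained the complete expansion for Schwartz data \cite{DZ94}, and the leading term for data in $H^1\cap H^{0,1}$ \cite{DZ03}. Dieng and McLaughlin \cite{DM} improved the error in the latter result to the sharp $O(t^{-3/4})$; see \cite{LY} for the next correction. The bound of \cite{DM} corresponds to $N=0$, $s=1$, $q=\infty$ in \eqref{rate}. Our proof of \eqref{rate} does not use integrability.

That $u$ scatters in case (a) is known from \cite{HN,HN2}. Case (b) is deduced from \cite{DZ03} and openness, and is close to the perturbation theorem of \cite{DZ02}. We do not determine the full set of scattering data. In particular, for arbitrary large data and a non-integrable defocusing nonlinearity, scattering remains a hypothesis in this paper.

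\section{Notation and common results}

Let $\cF$ be the unitary Fourier transform and $D=-i\partial$. The \emph{spectrum} of a function is the support of its Fourier transform. Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $k>0$ let $P_{\le k}=\chi(D/k)$ and $P_{>k}=1-P_{\le k}$. These operators commute with complex conjugation and are uniformly bounded on $L^q$. We use Bernstein's inequalities freely, as well as the Gagliardo--Nirenberg inequality in the form
\begin{equation}\label{GN}
\Big\|\prod_{i=1}^n\partial^{m_i}\phi\Big\|_q\lesssim\|\phi\|_\infty^{n-1}\|\partial^{m_1+\dots+m_n}\phi\|_q .
\end{equation}
Two constants are fixed once and for all:
\[
c=\frac1{4d+4},\qquad\gamma=\frac14\Big(\sigma-\frac12\Big).
\]

\begin{nota}
For $a>0$ and $r\in\{2,\infty\}$, a function $\phi\ge0$ belongs to $\cO^a_r$ if the sequence $(2^{ja}\sup_{[2^j,2^{j+1}]}\phi)_{j\ge0}$ is in $\ell^r$.
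\end{nota}

If $\phi\in\cO^a_2$, then $\phi(t)=o(t^{-a})$ and $\int_1^\infty t^{2a}\phi^2\,dt/t<\infty$. Young's inequality for sequences shows that, if $\phi\in\cO^a_r$ and $a'<a<a''$, then
\begin{equation}\label{Hardy}
\int_t^\infty\Big(\frac\tau t\Big)^{a'}\phi(\tau)\frac{d\tau}\tau\in\cO^a_r,\qquad
\int_1^t\Big(\frac\tau t\Big)^{a''}\phi(\tau)\frac{d\tau}\tau\in\cO^a_r .
\end{equation}
The same holds with suprema over $\tau$ in place of the integrals.

\section{Main ideas of the proof}

The weighted norms of $f(t)$ may grow in time, and a proof that passes through them loses in the remainder. We follow instead the tails
\[
b(t,k)=\|f(t)\|_{L^2(|x|>k)} .
\]
The size of the remainder at time $t$ turns out to be governed by $b(1,\sqrt t)$. There are four steps.

First, the tail $b(t,k)$ is essentially frozen while $t\lesssim k^2$. In that range, the only term that changes its size is oscillatory, and a correction of the energy removes it.

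Second, the part $|x|\ll\sqrt t$ of the profile follows the ordinary differential equation $it\partial_tz=\lambda_1|z|^2z$. The derivatives of its flow from time $\tau$ to time $t$ grow like powers of $\ln(t/\tau)$, whatever the amplitude. This is why smallness is not needed.

Third, a change of unknown that contains no logarithm reduces the equation to this ordinary differential equation, up to order $N$. Integrating from infinity then costs only powers of $\ln(\tau/t)$, which are harmless.

Fourth, the main term in \eqref{exp} varies slowly in $\ln t$, whereas the part $|x|\gg\sqrt t$ of the profile produces fast oscillations. That part must therefore be contained in the remainder, which gives the lower bounds.

Several ingredients come from earlier work. The unknown $v$ below is that of \cite{LS}, and its smoothing at scale $t^{-1/2}$ is a version of the wave packet testing of \cite{IT}. The two regimes appear in the analysis by Banica and Vega \cite{BV} of the linearization around a self-similar solution. The energy correction is a normal form in the sense of Shatah \cite{Sh}, and we use the frequency envelopes of Tao \cite{Tao}. The form of Theorem \ref{conv} is modeled on the Jackson and Bernstein theorems of approximation theory.

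\section{Preliminary computations}

\subsection{Formulation of the equations}

Write $u(t,x)=(it)^{-1/2}e^{ix^2/2t}v(t,x/t)$. Equivalently, $v(t)=\cF(e^{ix^2/2t}f(t))$. Then $\|v(t)\|_{H^\sigma}=\|f(t)\|_{H^{0,\sigma}}$ and
\[
b(t,2k)\le\|P_{>k}v(t)\|_2\le b(t,k).
\]
With $\partial=\partial_y$, equation \eqref{NLS} becomes
\begin{equation}\label{veq}
t\partial_tv=X(t,v):=\frac i{2t}\partial^2v-i\cN(v),\qquad \cN(v)=\sum_{n=1}^d\lambda_nt^{1-n}|v|^{2n}v .
\end{equation}
We expand $X=\sum_{p\ge0}t^{-p}X_p$. The leading term $X_0(z)=-i\lambda_1|z|^2z$ has the flow $S_\theta z=e^{-i\lambda_1\theta|z|^2}z$. A prime on a map denotes its real differential, so that
\begin{equation}\label{dS}
S'_\theta(z)h=e^{-i\lambda_1\theta|z|^2}\big(h-2i\lambda_1\theta z\re(\bar zh)\big).
\end{equation}
On bounded sets, the derivatives of order $m$ of $S_\theta$ are $O((1+|\theta|)^m)$. Differentiating $S_{\ln(t/\tau)}z(\tau)$ in $\tau$, we see that every $C^1$ function $z$ of time satisfies
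\begin{equation}\label{voc}
z(t)=S_{\ln(t/t_0)}z(t_0)+\int_{t_0}^tS'_{\ln(t/\tau)}(z(\tau))\big[\tau\partial_\tau z-X_0(z)\big]\frac{d\tau}\tau .
\end{equation}

Let $\cA_p$ be the complex span of the products of $n+1$ derivatives of $z$ and $n$ derivatives of $\bar z$, where $n\ge0$, order zero is allowed, and the total order is at most $2p$. Then $X_p\in\cA_p$. By the Leibniz rule, each $Q\in\cA_p$ satisfies
\begin{equation}\label{gauge}
Q(S_\theta z)=e^{-i\lambda_1\theta|z|^2}\sum_{j=0}^{2p}\theta^jQ^{[j]}(z),\qquad Q^{[j]}\in\cA_p .
\end{equation}

\begin{lem}\label{NF}
There are $Z_p,U_p\in\cA_p$, with $Z_0(z)=U_0(z)=z$, which have the following property. For every $N$, if $Z^N=\sum_{p\le N}t^{-p}Z_p$ and $U^N=\sum_{p\le N}t^{-p}U_p$, then
\[
t\partial_tZ^N+(Z^N)'X-X_0(Z^N)\qquad\text{and}\qquad U^N(t,Z^N(t,z))-z
\]
are finite sums of terms $t^{-p}Q(z)$ with $p>N$ and $Q\in\cA_p$.
\end{lem}

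\begin{proof}
The finite sums $\sum t^{-p}Q_p$ with $Q_p\in\cA_p$ are stable under composition and under $(Q,\tilde Q)\mapsto Q'\tilde Q$. So we only have to cancel the coefficients of $t^{-p}$ for $1\le p\le N$.

Let $LQ=Q'X_0-X_0'Q$, a real-linear operator on $\cA_p$. In the first expression, the coefficient of $t^{-p}$ is $(L-p)Z_p$ plus an element of $\cA_p$ determined by $Z_0,\dots,Z_{p-1}$. The pull-back $S_\theta^*Q(z)=S_\theta'(z)^{-1}Q(S_\theta z)$ satisfies $\partial_\theta S_\theta^*Q=S_\theta^*LQ$. By \eqref{dS} and \eqref{gauge}, it is a polynomial in $\theta$ of degree at most $2p+1$. Hence $L^{2p+2}=0$ on $\cA_p$, so $L-p$ is invertible, and this determines $Z_p$.

In the second expression, the coefficient of $t^{-p}$ is $U_p$ plus an element of $\cA_p$ determined by the $Z_j$ and by $U_0,\dots,U_{p-1}$. This determines $U_p$.
\end{proof}

\subsection{Basic error estimates}\label{basic}

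In this subsection $v\in C(I,H^\sigma)$ solves \eqref{veq} on an interval $I\subset[1,\infty)$, with $\|v(t)\|_\infty\le M$ and $|\lambda|\le M$. The constants depend on $v$ and $\lambda$ only through $M$. We set
\[
g(t)=P_{\le\sqrt t}\,v(t),\qquad \omega_k(t)=\sup_{|y-y'|\le1/k}|v(t,y)-v(t,y')|,\qquad\omega(t)=\omega_{\sqrt t}(t).
\]
We have $\omega_{k/A}\le(1+A)\omega_k$. Writing $P_{\le k}$ as a convolution gives
\begin{equation}\label{osc}
\|P_{>k}v\|_\infty+k^{-j}\|\partial^jP_{\le k}v\|_\infty\lesssim\omega_k,\qquad j\ge1 .
\end{equation}
By the choice of $c$, the spectrum of $\cN(P_{\le ck}v)$ lies in $[-k,k]$.

\begin{lem}\label{tail}
If $A\ge1$, $k>0$ and $t_0,t_1\in I\cap[1,Ak^2]$, in either order, then
\[
b(t_1,2k)\le C_A\Big(b(t_0,k)+\Big|\int_{t_0}^{t_1}\omega_k(t)\,b(t,ck)\frac{dt}t\Big|\Big).
\]
\end{lem}

\begin{proof}
Let $v_\flat=P_{\le ck}v$, $v_\sharp=v-v_\flat$, $h=P_{>k}v=P_{>k}v_\sharp$ and $\cE=\omega_k(t)b(t,ck)$. Taylor's formula gives
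\[
\cN(v)=\cN(v_\flat)+\alpha v_\sharp+\beta\bar v_\sharp+O(|v_\sharp|^2),
\]
where $\alpha,\beta$ are polynomials in $v_\flat,\bar v_\flat,1/t$, and $\alpha$ is real. By \eqref{osc} and \eqref{veq},
\[
\|\alpha\|_\infty+\|\beta\|_\infty\lesssim1,\qquad\|\partial\alpha\|_\infty+\|\partial\beta\|_\infty\lesssim k\omega_k,\qquad\|t\partial_t\beta\|_\infty\lesssim1+t^{-1}k^2\omega_k .
\]
In particular, the commutators of $P_{>k}$ with $\alpha$ and $\beta$ have norm $O(\omega_k)$ on $L^2$. Since $P_{>k}\cN(v_\flat)=0$, we obtain
\[
t\partial_th=\frac i{2t}\partial^2h-iG,\qquad G=P_{>k}\cN(v)=\alpha h+\beta\bar h+O_{L^2}(\cE).
\]
Therefore
\begin{equation}\label{mass}
t\partial_t\|h\|_2^2=-2\im\int\bar\beta h^2+O(\|h\|_2\cE).
\end{equation}
Let $\phi=\partial^{-1}h$ and $B=t\re\int\bar\beta\phi^2$. We have $\|\phi\|_2\le k^{-1}\|h\|_2$, $\|\partial^{-1}G\|_2\lesssim k^{-1}(\|h\|_2+\cE)$ and $\omega_k\|h\|_2\le\cE$. For $t\le k^2$ it follows that
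\begin{align*}
t\partial_tB&=\re\Big(i\int\bar\beta\phi\,\partial^2\phi\Big)+O\big(tk^{-2}\|h\|_2^2+\|h\|_2\cE\big)\\
&=\im\int\bar\beta h^2+O\big(tk^{-2}\|h\|_2^2+\|h\|_2\cE\big),
\end{align*}
after an integration by parts.

Since $|B|\lesssim tk^{-2}\|h\|_2^2$, there is $c_0\in(0,1)$ such that $H=\|h\|_2^2+2B$ is comparable to $\|h\|_2^2$ for $t\le c_0k^2$. In that range $|\partial_tH|\lesssim k^{-2}H+t^{-1}\cE\sqrt H$. For $c_0k^2\le t\le Ak^2$, the same inequality holds with $\|h\|_2^2$ in place of $H$, by \eqref{mass}. Gronwall's lemma, applied forward or backward in time, gives the result.
\end{proof}

\begin{lem}\label{trunc}
We have $t\partial_tg=X(t,g)+e$, where $\|\partial^je\|_q\lesssim t^{j/2}\|P_{>c\sqrt t}\,v\|_q$ for all $j\ge0$. In particular,
\begin{equation}\label{ode}
\|v-g\|_\infty+\|t\partial_tg-X_0(g)\|_\infty\lesssim\omega(t)+t^{-1}.
\end{equation}
\end{lem}

\begin{proof}
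Let $v_\flat=P_{\le c\sqrt t}\,v$ and $\tilde\chi(\xi)=\xi\chi'(\xi)$. Since $P_{\le\sqrt t}$ fixes $v_\flat$ and $\cN(v_\flat)$,
\[
e=-iP_{\le\sqrt t}\big(\cN(v)-\cN(v_\flat)\big)+i\big(\cN(g)-\cN(v_\flat)\big)-\tfrac12\tilde\chi(D/\sqrt t)(v-v_\flat),
\]
and $g-v_\flat=P_{\le\sqrt t}(v-v_\flat)$. This proves the bound for $j=0$. The spectrum of $e$ lies in $|\xi|\lesssim\sqrt t$, which gives the bound for all $j$. Then \eqref{ode} follows from \eqref{osc}.
\end{proof}

\begin{lem}\label{low}
Given $m\ge1$, $q$ and $\delta>0$, there is $\eta\in(0,c/2)$, depending on $v$ and $\lambda$ only through $M$, such that for $t_0\le t$ in $I$,
\[
\|\partial^mg(t)\|_q\lesssim\Big(\frac t{t_0}\Big)^\delta\|\partial^mg(t_0)\|_q+\int_{t_0}^t\Big(\frac t\tau\Big)^\delta\tau^{m/2}\|P_{>\eta\sqrt\tau}\,v(\tau)\|_q\frac{d\tau}\tau .
\]
\end{lem}

\begin{proof}
Let $G(\tau)=\|\partial^mg(\tau)\|_q$ and $F(\tau)=\tau^{m/2}\|P_{>\eta\sqrt\tau}\,v(\tau)\|_q$. The constants below do not depend on $\eta\in(0,c/2)$. We apply $\partial^m$ to \eqref{voc} with $z=g$. By \eqref{GN},
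\begin{align*}
\|\partial^mS_\theta g\|_q&\lesssim(1+|\theta|)^mG,\\
\big\|\partial^m\big[S'_\theta(g)(X(\tau,g)-X_0(g))\big]\big\|_q&\lesssim(1+|\theta|)^{m+1}\tau^{-1}\big(\|\partial^{m+2}g\|_q+G\big).
\end{align*}
Lemma \ref{trunc} and the bound $\|\partial^jg\|_\infty\lesssim\tau^{j/2}$ give $\|\partial^m[S'_\theta(g)e]\|_q\lesssim(1+|\theta|)^{m+1}F$. Splitting $g$ at the frequency $\eta\sqrt\tau$ gives $\tau^{-1}\|\partial^{m+2}g\|_q\lesssim\eta^2G+F$. As $(1+\ln x)^{m+1}\lesssim x^{\delta/2}$ for $x\ge1$, we find
\[
t^{-\delta/2}G(t)\le Ct_0^{-\delta/2}G(t_0)+C\int_{t_0}^t\tau^{-\delta/2}\big[(\eta^2+\tau^{-1})G+F\big]\frac{d\tau}\tau .
\]
Choose $\eta$ with $C\eta^2\le\delta/2$ and apply Gronwall's lemma.
\end{proof}

\section{Local existence}\label{local}

The linear propagator of \eqref{veq} is $e^{\frac i2(t_0^{-1}-t^{-1})\partial^2}$. It is unitary on $H^\sigma$, which is an algebra. The contraction principle thus gives a unique maximal solution $v\in C([1,T^*),H^\sigma)$ for each $f_1\in H^{0,\sigma}$. On compact subintervals of $[1,T^*)$ it depends continuously on $(f_1,\lambda)$. Its $L^2$ norm is constant. The tame product estimate in $H^\sigma\cap L^\infty$ yields
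\begin{equation}\label{tame}
\|v(t)\|_{H^\sigma}\lesssim\|v(1)\|_{H^\sigma}\exp\Big(C\int_1^t\big(\|v\|_\infty^2+\|v\|_\infty^{2d}\big)\frac{d\tau}\tau\Big).
\end{equation}
Hence the solution continues as long as it stays bounded.

By interpolation between $L^2$ and $H^1\cap H^{0,1}$, the propagator is also bounded on $\Sigma=H^\sigma\cap H^{0,\sigma}$, uniformly for $t_0,t\ge1$. So \eqref{tame} holds with $\Sigma$ in place of $H^\sigma$.

\section{Global existence and bootstrap}

The bootstrap quantity is
\[
Y(t)=t^{(\sigma-1)/2}\|\partial g(t)\|_2+\sup_{k\ge\sqrt t}k^\sigma b(t,k).
\]
It is a seminorm of $v(t)$, bounded by $C\|v(t)\|_{H^\sigma}$. We claim that
\begin{equation}\label{Ybound}
b(t,k)\le C_Ak^{-\sigma}Y(t),\qquad\omega_k(t)\le C_Ak^{-4\gamma}Y(t)\qquad\text{for }t\le Ak^2 .
\end{equation}
The first bound is the definition if $k\ge\sqrt t$. Otherwise it follows from $b(t,k)\le k^{-1}\|\partial g\|_2+b(t,\sqrt t)$. For the second we may assume $k\ge\sqrt t$. Then Bernstein's inequality gives
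\[
\omega_k\lesssim k^{-1/2}\|\partial g\|_2+\sum_{K=2^j\sqrt t,\ j\ge0}\min(1,K/k)K^{1/2}b(t,K)\lesssim k^{1/2-\sigma}Y .
\]

\begin{lem}\label{boot}
In the setting of Section \ref{basic}, there are $\eps_*,C_*>0$, depending only on $M,d,\sigma$, with the following property. If $\omega\le\eps_*$ on $[t_0,t_1]\subset I$, then $Y(t)\le C_*(t/t_0)^\gamma Y(t_0)$ on $[t_0,t_1]$.
\end{lem}

\begin{proof}
Take $\eta$ from Lemma \ref{low} with $m=1$, $q=2$, $\delta=\gamma$. The quantities
\[
\bar Y=\sup_{t_0\le t\le t_1}(t/t_0)^{-\gamma}Y(t),\qquad\bar B=\sup_{t_0\le t\le t_1}\ \sup_{k\ge\eta\sqrt t}(t/t_0)^{-\gamma}k^\sigma b(t,k)
\]
are finite. Since $\sigma<1$, Lemma \ref{low} gives $\bar Y\lesssim Y(t_0)+\bar B$. If $k\ge\eta\sqrt t$, then $\omega_{k/2}\lesssim\eps_*$ on $[t_0,t]$. So Lemma \ref{tail} at frequency $k/2$ and \eqref{Ybound} give
\[
k^\sigma b(t,k)\lesssim Y(t_0)+\eps_*\bar Y\int_{t_0}^t(\tau/t_0)^\gamma\frac{d\tau}\tau .
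\]
Thus $\bar B\lesssim Y(t_0)+\eps_*\bar Y$, and we conclude by taking $\eps_*$ small.
\end{proof}

\begin{prop}\label{crit}
A global solution scatters if and only if $v$ is bounded and $\omega(t)\to0$. In that case, with constants depending on the solution,
\begin{equation}\label{gain}
Y(t)\lesssim t^\gamma,\qquad\|v(t)-S_{\ln t}w\|_\infty\lesssim t^{-\gamma},\qquad\omega_k(t)\le C_Ak^{-2\gamma}\quad(1\le t\le Ak^2).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $u$ scatters, that is, $\|v(t)-S_{\ln t}w\|_\infty\to0$. Then $v$ is bounded. Fix $\ell\in(0,1)$, and let $m_T$ be the average of $v$ over $[T,e^\ell T]$ with respect to $dt/t^2$. Integrate \eqref{veq} against $dt/t$ on this interval, and subtract the equation $t\partial_tz=X_0(z)$ satisfied by $S_{\ln t}w$. This gives $\|\partial^2m_T\|_\infty=o(T)$. Hence $\|\partial m_T\|_\infty=o(\sqrt T)$ by interpolation. Moreover $\|m_T-v(T)\|_\infty\le C\ell+o(1)$, with $C$ independent of $\ell$. Thus $\limsup\omega\le2C\ell$, and $\ell$ is arbitrary.

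Conversely, suppose that $v$ is bounded and $\omega\to0$. Lemma \ref{boot} with $t_0$ large gives $Y\lesssim t^\gamma$. Then \eqref{Ybound} gives the last bound in \eqref{gain}, so the right side of \eqref{ode} is $O(t^{-\gamma})$. By \eqref{voc}, $S_{-\ln t}g(t)$ has a uniform limit $w$, and
\[
\|g(t)-S_{\ln t}w\|_\infty\lesssim\int_t^\infty\Big(1+\ln\frac\tau t\Big)\tau^{-\gamma}\frac{d\tau}\tau\lesssim t^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $u$ scatters. Put $M_0=\sup_t\|v(t)\|_\infty$ and $M=M_0+|\lambda|+1$. Given a small $\eps>0$, use \eqref{gain} to choose $t_0>1/\eps$ with $t_0^{-2\gamma}Y(t_0)<\eps$. For nearby $(\tilde f_1,\tilde\lambda)$, the solution $\tilde v$ exists on $[1,t_0]$, is bounded there by $M_0+\eps$, and satisfies $t_0^{-2\gamma}\tilde Y(t_0)<\eps$. In particular $\tilde\omega(t_0)\lesssim\eps$.

Assume that $\|\tilde v\|_\infty\le M$ and $\tilde\omega\le\eps_*$ on $[t_0,t_1]$. Lemma \ref{boot} and \eqref{Ybound} give $\tilde\omega(t)\le C\eps(t/t_0)^{-\gamma}$. Since $\re(\bar zX_0(z))=0$, we can integrate \eqref{ode} to bound $|\tilde g|$, and we get
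\begin{equation}\label{usc}
\|\tilde v(t)\|_\infty\le M_0+C\eps .
\end{equation}
Here $C$ depends only on $M,d,\sigma$. For $\eps$ small, both assumptions are improved. So $\tilde v$ is global, and it scatters by Proposition \ref{crit}. This proves openness.

Case (a) follows by taking $f_1=0$. For (b) we use \cite[Theorem 1.10]{DZ03}. It states that the solution of $i\psi_t+\psi_{xx}=2|\psi|^2\psi$ with $\psi(0)\in H^1\cap H^{0,1}$ satisfies, uniformly in $x$ and for any $\delta<\frac14$,
\[
\psi(t,x)=t^{-1/2}\alpha\big(\tfrac x{2t}\big)\,e^{\frac{ix^2}{4t}-2i|\alpha(\frac x{2t})|^2\ln2t}+O(t^{-1/2-\delta}),
\]
with a bounded function $\alpha$. The space $H^1\cap H^{0,1}$ is preserved by the linear and the cubic flows. Setting $u(t,x)=\sqrt{2/\lambda_1}\,\psi(t,\sqrt2x)$, we see that $u$ scatters when $\lambda_2=\dots=\lambda_d=0$. Openness gives (b).
\end{proof}

\emph{From now on $u\ne0$ is a solution that scatters, and constants may depend on $u$.} For a parameter $\mu>\frac12$, define the envelope of a function $\phi\ge0$ on $(0,\infty)$ by
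\[
\phi^*(k)=\sup_{k'>0}K(k'/k)\phi(k'),\qquad K(x)=\min(x^{1/2},x^\mu).
\]
Since $K(x)K(x')\le K(xx')$, we have $\phi\le\phi^*=\phi^{**}$. If $\phi\in\cO^s_r$ is bounded and $\frac12<s<\mu$, then $\phi^*\in\cO_r^s$ by \eqref{Hardy}. We set
\[
b_1=b(1,\cdot),\qquad E=b_1^* .
\]
The function $E$ is finite and positive, $k^{1/2}E(k)$ is nonincreasing, and $k^\mu E(k)$ is nondecreasing. In particular $k^{-\mu}\lesssim E(k)$ for $k\ge1$. Note also that $f_1\in H^{0,s}$ if and only if $b_1\in\cO^s_2$.

\begin{prop}\label{frozen}
For every $A\ge1$,
\begin{align}
b(t,k)&\le C_AE(k)&&\text{if }1\le t\le Ak^2,\label{fw}\\
b_1(2k)&\lesssim b(t,k)+k^{-\gamma}E(k)&&\text{if }1\le t\le k^2.\label{bw}
\end{align}
\end{prop}

\begin{proof}
We show by induction on $n$ that, for all $A$, $b(t,k)\le C_{A,n}(E(k)+k^{-n\gamma})$ whenever $1\le t\le Ak^2$. For $n=0$ this is the conservation of mass. Assume it for $n$. Lemma \ref{tail} and \eqref{gain} give
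\[
b(t,k)\lesssim b_1(k/2)+k^{-2\gamma}\ln(Ak^2)\sup_{1\le\tau\le Ak^2}b(\tau,ck/2)\lesssim E(k)+k^{-(n+1)\gamma}.
\]
Here we used $k\ge A^{-1/2}$ and the induction hypothesis with $4A/c^2$ in place of $A$. Taking $n\gamma\ge\mu$ proves \eqref{fw}. Lemma \ref{tail}, applied from time $t$ back to time $1$, then gives \eqref{bw}.
\end{proof}

\section{Asymptotic analysis}

All the errors at order $N$ are measured by
\[
\Omega_q(t)=\|P_{>c\sqrt t}\,v(t)\|_q+t^{-N-1}\|g(t)\|_{W^{2N+2,q}} .
\]

\begin{lem}\label{Omega}
\begin{enumerate}
\item[(i)] If $b_1\in\cO^s_r$, $s>\frac12$ and $a=(s-\kappa)/2<N+1$, then $\Omega_q\in\cO^a_r$.
\item[(ii)] If $\mu<2N+2$, then $\Omega_2(t)\lesssim E(\sqrt t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each fixed $\eta>0$, Bernstein's inequality and \eqref{fw} give
\[
\|P_{>\eta\sqrt t}\,v(t)\|_q\lesssim F(t):=\sum_{j\ge0}(2^j\sqrt t)^\kappa E(2^j\sqrt t).
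\]
Also $\|g\|_q\lesssim1$. Hence, by Lemma \ref{low}, for every $\delta>0$,
\[
\Omega_q(t)\lesssim F(t)+t^{-N-1+\delta}+\int_1^t(\tau/t)^{N+1-\delta}F(\tau)\frac{d\tau}\tau .
\]
For (i), take $\mu>s$, so that $F\in\cO^a_r$. Then take $\delta<N+1-a$ and use \eqref{Hardy}. For (ii), we have $F(\tau)\lesssim E(\sqrt\tau)\le(t/\tau)^{\mu/2}E(\sqrt t)$ when $\tau\le t$, and we take $\delta<N+1-\mu/2$.
\end{proof}

\subsection{Asymptotics for the normal form}

Set $z(t)=Z^N(t,g(t))$ and $z_\infty(t)=S_{\ln t}w$.

\begin{lem}\label{zlem}
The spectrum of $z(t)$ lies in $|\xi|\lesssim\sqrt t$, and $\|z-z_\infty\|_\infty\lesssim t^{-\gamma}$. For all $j\ge0$,
\[
\|\partial^jz\|_\infty\lesssim t^{j/2},\qquad\|\partial^j(t\partial_tz-X_0(z))\|_q\lesssim t^{j/2}\Omega_q,\qquad\|v-U^N(t,z)\|_q\lesssim\Omega_q .
\]
\end{lem}

\begin{proof}
The statement on the spectrum and the bound on $\partial^jz$ follow from the same facts for $g$. By \eqref{osc}, $\|t^{-p}Z_p(g)\|_\infty\lesssim\omega(t)+t^{-1}$ for $p\ge1$. With \eqref{ode} and \eqref{gain}, this bounds $z-z_\infty$.

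If $p>N$ and $Q\in\cA_p$, then \eqref{GN} and Bernstein's inequality give
\[
t^{-p}\|\partial^jQ(g)\|_q\lesssim t^{-p}\|g\|_{W^{2p+j,q}}\lesssim t^{j/2-N-1}\|g\|_{W^{2N+2,q}}\le t^{j/2}\Omega_q .
\]
By Lemmas \ref{NF} and \ref{trunc}, both $U^N(t,z)-g$ and $t\partial_tz-X_0(z)-(Z^N)'(t,g)e$ are sums of such terms $t^{-p}Q(g)$. Lemma \ref{trunc} also gives $\|\partial^j[(Z^N)'(t,g)e]\|_q\lesssim t^{j/2}\Omega_q$. Finally, $\|v-g\|_q\lesssim\Omega_q$.
\end{proof}

\begin{prop}\label{zprop}
If $\Omega_q\in\cO^a_r$ with $a>N$, then $w\in W^{2N,q}$ and
\[
H(t):=\sum_{j=0}^{2N}t^{-j/2}\|\partial^j(z_\infty-z)(t)\|_q\in\cO^a_r .
\]
\end{prop}

\begin{proof}
Since $\|z-z_\infty\|_\infty\lesssim t^{-\gamma}$, we can let $t_0\to\infty$ in \eqref{voc}. This gives
\[
z_\infty(t)-z(t)=\int_t^\infty S'_{\ln(t/\tau)}(z(\tau))\big[\tau\partial_\tau z-X_0(z)\big]\frac{d\tau}\tau .
\]
Differentiating in $y$ and using Lemma \ref{zlem}, we get
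\[
H(t)\lesssim\int_t^\infty\Big(\frac\tau t\Big)^N\Big(1+\ln\frac\tau t\Big)^{2N+1}\Omega_q(\tau)\frac{d\tau}\tau ,
\]
and \eqref{Hardy} applies. At $t=1$ this shows that $w-z(1)\in W^{2N,q}$, and $z(1)$ belongs to the same space.
\end{proof}

\subsection{Asymptotics for the solution}

Let $R$ be the remainder in the variable $y$, defined by $u^N_\err(t,x)=(it)^{-1/2}e^{ix^2/2t}R(t,x/t)$. Then $\|u^N_\err\|_q=t^{-\kappa}\|R\|_q$.

\begin{proof}[Proof of Theorem \ref{main}(i) and of the implications $\Rightarrow$ in Theorem \ref{conv}]
Suppose that $b_1\in\cO^s_r$ and $N<a=(s-\kappa)/2<N+1$. It is enough to find coefficients of the stated form with $\|R\|_q\in\cO^a_r$.

Lemma \ref{Omega}(i) and Proposition \ref{zprop} apply. With the notation of \eqref{gauge}, set
\[
u_{p,j}=U_p^{[j]}(w).
\]
These functions belong to $W^{2(N-p),q}$ by \eqref{GN}, and $R=v-U^N(t,z_\infty)$. By Lemma \ref{zlem}, it remains to show that
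\[
t^{-p}\|U_p(z_\infty)-U_p(z)\|_q\lesssim H(t),\qquad0\le p\le N .
\]
This is clear for $p=0$, so let $1\le p\le N$ and $h=z_\infty-z$. For $j\le2N-1$, Sobolev's inequality at scale $t^{-1/2}$ gives
\[
t^{-j/2}\|\partial^jh\|_\infty\lesssim t^{1/(2q)}H(t)\lesssim1,
\]
because $a>1$. Each monomial of $U_p(z+h)-U_p(z)$ has total order at most $2p$ and contains $h$ or $\bar h$. Among the factors involving $h$, estimate one of highest order in $L^q$. The others have order at most $p\le2N-1$. Estimating them, and the factors involving $z$, in $L^\infty$ gives the bound.
\end{proof}

\section{Lower bounds for the remainder}

We first need the regularity of the phase $\nu=\lambda_1|w|^2$.

\begin{lem}\label{nu}
For every polynomial $\pi$, every $k\ge1$ and $1\le t\le3k^2$,
\[
\|\mathbf 1_{|D|>k}(\pi(\nu)v(t))\|_2+\|\mathbf 1_{|D|>k}\cN(v(t))\|_2\lesssim E(k).
\]
\end{lem}

\begin{proof}
Apply Lemmas \ref{Omega}(ii) and \ref{zlem} at an order $N'$ with $2N'+2>\mu$. They give $\|\tau\partial_\tau|z|^2\|_2\lesssim E(\sqrt\tau)$. Integrating from infinity, we get $\||w|^2-|z(\tau)|^2\|_2\lesssim E(\sqrt\tau)$. The function $|z(\tau)|^2$ is in $L^2$, with spectrum in $|\xi|\lesssim\sqrt\tau$. Hence $\nu\in L^2$ and $\|P_{>k}\nu\|_2\lesssim E(k)$ for all $k>0$.

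Now replace $\nu$ and $v$ by $P_{\le c'k}\nu$ and $P_{\le c'k}v$, with a small constant $c'$. The two expressions then have spectrum in $[-k,k]$. By the above and \eqref{fw}, the replacement changes them by $O(E(k))$ in $L^2$.
\end{proof}

Fix $\phi_0\in C_c^\infty(1,2)$ with $\|\phi_0\|_2=1$.

\begin{lem}\label{obs}
Take any $N$ and any coefficients with $|u_{0,0}|=|w|$. Let $0<\ell<1$, $k\ge1/\ell$ and $T=\ell^2k^2$. If $\phi$ has compact support in $\{|x|>k\}$ and $\|\phi\|_2=1$, then
\[
|\langle f(T),\phi\rangle|\le C\ell E(k)+C_\ell\int_T^{3T}\|R(t)\|_2\frac{dt}t ,
\]
where $C$ does not depend on $\ell$. If $\phi(x)=k^{-1/2}\phi_0(x/k)e^{iy_0x}$, then $\|R\|_2$ can be replaced by $k^{-\kappa}\|R\|_q$, uniformly in $y_0\in\R$.
\end{lem}

\begin{proof}
Let $\zeta=ix^2/(2t)$ and $\psi(t)=\cF(e^\zeta\phi)$. Then $\langle f,\phi\rangle=\langle v,\psi\rangle$, and
\begin{equation}\label{test}
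t\partial_t\langle f(t),\phi\rangle=-i\langle\cN(v(t)),\psi(t)\rangle .
\end{equation}
By Lemma \ref{nu}, $\langle f(t),\phi\rangle$ varies by $O(\ell E(k))$ on $J=[T,e^\ell T]$.

For fixed $y$, the function $v-R$ is a linear combination of the $t^{-p-i\nu(y)}(\ln t)^j$ with $p\le N$ and $j\le2p$. It is therefore annihilated by
\[
\prod_{p=0}^N(t\partial_t+p+i\nu)^{2p+1}=\sum_{j=0}^n\pi_j(\nu)(t\partial_t)^j ,
\]
where $n=(N+1)^2$, the $\pi_j$ are polynomials and $\pi_n=1$. Choose $\vartheta\in C_c^\infty(T,e^\ell T)$ with $\vartheta\ge0$, $\int\vartheta\,dt/t=1$ and $|(t\partial_t)^m\vartheta|\lesssim\ell^{-1-m}$. Put
\[
\Phi_j=(-t\partial_t)^j\cF\big(\vartheta\,\zeta^{-n}e^\zeta\phi\big)=\cF(M_je^\zeta\phi).
\]
We may assume that the integral in the statement is finite. Integrating by parts in $t$, and then integrating in $y$, we obtain
\begin{equation}\label{orth}
\sum_{j=0}^n\int_J\langle\pi_j(\nu)v,\Phi_j\rangle\frac{dt}t=\sum_{j=0}^n\int_J\langle\pi_j(\nu)R,\Phi_j\rangle\frac{dt}t .
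\end{equation}

Since $-t\partial_t\zeta=\zeta$, the multiplier $M_j$ is a linear combination of the $\zeta^{m'-n}(t\partial_t)^m\vartheta$ with $m,m'\ge0$ and $m+m'\le j$. On the support of $\phi$ we have $|\zeta|\ge\ell^{-2}/6$. If $m'<n$, such a term is $O(\ell^{2(n-m')-1-m})=O(1)$, because $n-m'\ge\max(m,1)$. The only term with $m'=n$ is $\vartheta$, and it occurs in $M_n$. By Lemma \ref{nu}, the left side of \eqref{orth} thus equals
\[
\int_J\vartheta\,\langle f(t),\phi\rangle\frac{dt}t+O(\ell E(k))=\langle f(T),\phi\rangle+O(\ell E(k)).
\]

On the right side we use $\|\Phi_j\|_2\le C_\ell$. For the special choice of $\phi$, the function $M_je^\zeta$ of the variable $x/k$ is bounded by $C_\ell$ in $C^2([1,2])$. Hence $|\Phi_j(t,y)|\le C_\ell k^{1/2}\langle k(y-y_0)\rangle^{-2}$, and $\|\Phi_j\|_{q'}\le C_\ell k^{-\kappa}$ for the dual exponent $q'$.
\end{proof}

The condition $|u_{0,0}|=|w|$ holds as soon as $\liminf_{t\to\infty}\|R(t)\|_q=0$. Indeed, $|v|\to|w|$ and $|v-R|\to|u_{0,0}|$ almost everywhere.

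\begin{proof}[Proof of the implications $\Leftarrow$ in Theorem \ref{conv}]
Take $\mu>s$, and $r=2$ or $r=\infty$ according to the case. Taking the supremum over $\phi$ in Lemma \ref{obs} bounds $b(T,k)$. With \eqref{bw} and $E(k)\le2^\mu E(2k)$, this gives
\[
b_1(2k)\le C(\ell+k^{-\gamma})E(2k)+C_\ell\int_{\ell^2k^2}^{3\ell^2k^2}\|R(t)\|_2\frac{dt}t .
\]
Fix $\ell$ with $C\ell\le\frac14$. For large $k$, the first term is at most $\frac12E(2k)$. By the hypothesis on $R$, we therefore have $b_1\le\frac12E+F$ on $(0,\infty)$ for some bounded $F\in\cO^s_r$. Taking envelopes gives $E\le\frac12E+F^*$. As $E$ is finite, $b_1\le2F^*\in\cO^s_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
We may assume $\sigma\le s$, and we take $\mu=s+1$. Choose $k_j\ge1$ with $k_{j+1}\ge4k_j$ and $\rho(t)\le4^{-j}$ for $t\ge k_j$. Let
\[
f_1=\sum_{j\ge1}a_j\phi_j,\qquad a_j=\eps2^{-j}k_j^{-s},\qquad\phi_j(x)=k_j^{-1/2}\phi_0(x/k_j)\,e^{i\sqrt{k_j}\,x}.
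\]
The norm of $f_1$ in $H^1\cap H^{0,s}$ is $O(\eps)$, so $u$ scatters when $\eps$ is small. Moreover
\[
E(k_j)\lesssim\sum_ia_iK(k_i/k_j)\lesssim a_j .
\]

We claim that, as $j\to\infty$,
\begin{equation}\label{keep}
\langle f(t),\phi_j\rangle=a_j(1+o(1))\qquad\text{uniformly for }1\le t\le k_j^2 .
\end{equation}
Write $k=k_j$ and let $t\le k^2$. By \eqref{usc} with $M_0=0$, the supremum of $|v|$ is small when $\eps$ is small. Section \ref{local} then gives $\|v(t)\|_\Sigma\lesssim t^{\gamma/2}$. Hence, for $y\ge\sqrt k/2$,
\[
|v(t,y)|\lesssim\|v\|_{L^2(y-1,y+1)}^{1-\frac1{2\sigma}}\|v\|_{H^\sigma}^{\frac1{2\sigma}}\lesssim\langle y\rangle^{-4\gamma}t^{\gamma/2}\lesssim k^{-\gamma}.
\]
For $y<\sqrt k/2$, consider the integral defining $\psi=\cF(e^{ix^2/2t}\phi_j)$. The derivative of its phase is $x/t+\sqrt k-y$, which is increasing and at least $\sqrt k-y$. One integration by parts gives $|\psi(t,y)|\lesssim k^{-1/2}(\sqrt k-y)^{-1}$. The two bounds show that $\|v\psi\|_2\lesssim k^{-\gamma}$.

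Let $v_\flat=P_{\le ck}v$ and $v_\sharp=v-v_\flat$. We have $\langle\cN(v_\flat),\psi\rangle=0$ and $|\cN(v)-\cN(v_\flat)|\lesssim(|v|+|v_\sharp|)|v_\sharp|$. By \eqref{gain} and \eqref{fw},
\[
|\langle\cN(v),\psi\rangle|\lesssim\|v_\sharp\|_2\big(\|v\psi\|_2+\|v_\sharp\|_\infty\big)\lesssim k^{-\gamma}a_j .
\]
Integrating \eqref{test} proves \eqref{keep}.

Now take any $N$, $q$ and coefficients. If $\|R(t)\|_q$ does not tend to $0$, the conclusion is immediate, since $s>\kappa$. Otherwise Lemma \ref{obs} applies to $\phi_j$. Fix $\ell$ so small that $C\ell E(k_j)\le a_j/2$ for all $j$. By \eqref{keep}, for large $j$ there is $t_j\in[\ell^2k_j^2,3\ell^2k_j^2]$ with $\|R(t_j)\|_q\gtrsim k_j^\kappa a_j$. This means that
\[
t_j^{(s+\kappa)/2}\|u^N_\err(t_j)\|_q\gtrsim2^{-j}.
\]
Since $\rho(t_j)\le4^{-j}$ for large $j$, the theorem follows.
\end{proof}

\appendix
\section{Explicit form of the first correction}

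In this appendix a prime denotes $\partial_y$. We have $X_1(z)=\frac i2z''-i\lambda_2|z|^4z$, and the proof of Lemma \ref{NF} gives
\[
U_1=-Z_1=-(1-L)^{-1}X_1=-\int_0^\infty e^{-\theta}S_\theta^*X_1\,d\theta .
\]
With $\nu=\lambda_1|w|^2$, formula \eqref{dS} yields
\[
S_\theta^*X_1(w)=X_1(w)+\theta\Big(\nu'w'+\tfrac12\nu''w-i\lambda_1\im(\bar ww'')w\Big)+i\theta^2\Big(\tfrac12(\nu')^2+\nu\nu''\Big)w .
\]
Integrating in $\theta$ and using \eqref{gauge}, we find
\begin{align*}
u_{1,0}&=-\tfrac i2w''-\nu'w'-\tfrac12\nu''w+i\lambda_1\im(\bar ww'')w-i\big((\nu')^2+2\nu\nu''\big)w+i\lambda_2|w|^4w,\\
u_{1,1}&=-\nu'w'-\tfrac12\nu''w-i\nu\nu''w,\\
u_{1,2}&=\tfrac i2(\nu')^2w .
\end{align*}

\end{document}
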